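\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rdet}{R_{\mathrm{det}}}
\newcommand{\Rrand}{R_{\mathrm{rand}}}
\newcommand{\Wlo}{W^{\mathrm{lo}}}
\newcommand{\Whi}{W^{\mathrm{hi}}}
\newcommand{\E}{\mathbb{E}}

\title{Sharp Competitive Ratios for\\ Online Matching with Delays and Size-based Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Online Matching with Delays and Size-based Costs (OMDSC), in which requests arrive over time and must be partitioned into groups. Each request pays for its waiting time, and each group pays a unit penalty unless its size is a multiple of $k$. Kawase and Nakayoshi (STACS 2025) proved that the optimal deterministic competitive ratio is $\Theta(\log k/\log\log k)$. We determine this ratio up to an \emph{additive} constant: it is $\beta+O(1)$, where $(\beta^2/(e\ln k))^{\beta}=k$. We also show that the optimal randomized ratio against an oblivious adversary is $\alpha-\Theta(\alpha/\ln^2\alpha)$, where $\alpha^\alpha=k$. In particular, both ratios are $(1+o(1))\ln k/\ln\ln k$. Randomization therefore does not improve even the leading constant, but it does save an additive term of $(1+o(1))\ln k\,\ln\ln\ln k/(\ln\ln k)^2$.
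\end{abstract}

\section{Introduction}

A server that hosts a game for $k$ players must decide how long to keep an incomplete group waiting. It can wait for more players, or it can accept a penalty and start a game with some seats filled by computer players. In the latter case it must also decide how many players to leave in the queue, since they may help to complete a later group.

Kawase and Nakayoshi~\cite{KN} formalized this as the problem of \emph{Online Matching with Delays and Size-based Costs (OMDSC)}. They showed that penalty functions with values in $\{0,1\}$ fall into three classes. If no group size is free, the problem is TCP acknowledgment, whose optimal ratios are known exactly. If the sizes that can be split into free groups are the multiples of an integer $k$, the optimal deterministic ratio is $\Theta(\log k/\log\log k)$. For every other function, even randomized algorithms have unbounded ratio.

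Thus only the second class remains to be understood. There the known deterministic bounds differ by a constant factor, and we know of no earlier randomized lower bound that grows with $k$. This paper addresses both gaps.

\subsection{Our Results}

Let $\Rdet(k)$ and $\Rrand(k)$ be the optimal deterministic and randomized competitive ratios for the second class. Put $L=\ln k$, and define $\alpha>1$ and $\beta>\sqrt{eL}$ by
\begin{equation}\label{eq:ab}
  \alpha\ln\alpha=L,\qquad \beta\ln\frac{\beta^2}{eL}=L.
\end{equation}
For deterministic algorithms, we prove (Theorems~\ref{thm:du} and~\ref{thm:dl}) that
\[
  \beta-5\le \Rdet(k)\le \beta+O(1).
\]
For randomized algorithms, we prove (Theorems~\ref{thm:ru} and~\ref{thm:rl}) that
\[
  \alpha-\Bigl(1+\frac{\pi^2}{12}+o(1)\Bigr)\frac{\alpha}{\ln^2\alpha}
  \le \Rrand(k)\le
  \alpha-(1-o(1))\frac{\alpha}{\ln^2\alpha}.
\]
Throughout the paper, $k$ is sufficiently large and hidden constants are absolute.

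By~\eqref{eq:ab}, both $\alpha$ and $\beta$ are $(1+o(1))L/\ln L$. Substituting this into $L/\alpha=\ln\alpha$ and $L/\beta=2\ln\beta-\ln L-1$ gives the expansions in Table~\ref{tbl}. They imply
\[
  \frac{\Rrand(k)}{\Rdet(k)}\to1,
  \qquad
  \Rdet(k)-\Rrand(k)=(1+o(1))\frac{\ln k\,\ln\ln\ln k}{(\ln\ln k)^2}.
\]
We do not determine $\Rrand(k)$ up to an additive constant. The coefficient of $\alpha/\ln^2\alpha$ is only located between $1$ and $1+\pi^2/12<1.83$.

\begin{table}[htbp]
\centering
\caption{Optimal competitive ratios when the multiples of $k$ are free}\label{tbl}
\begin{tabular}{lccc}
\toprule
 & \multicolumn{2}{c}{\textbf{Previous bounds}~\cite{KN}} & \textbf{This paper}\\
 & lower & upper & lower and upper\\
\midrule
Deterministic & $\alpha/8-1/4$ & $O(\alpha)$ &
 $\beta+O(1)=\dfrac{\ln k}{\ln\ln k-2\ln\ln\ln k-1+o(1)}$\\[3ex]
Randomized & -- & $O(\alpha)$ &
 $\alpha-\Theta\Bigl(\dfrac{\alpha}{\ln^2\alpha}\Bigr)=\dfrac{\ln k}{\ln\ln k-\ln\ln\ln k+o(1)}$\\
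\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

The closest work is that of Kawase and Nakayoshi~\cite{KN}, and we use three of their ideas. We track the waiting cost $W_i$ of each residue $i$ modulo $k$. We divide time into phases in which the inexpensive residues are confined to a shrinking cyclic interval. In the lower bounds, we release requests that just fail to complete a group. Their analysis charges a whole phase to one unit of the offline cost. Our algorithms use that unit to pay for advancing through the time scales, and they charge the extra matches forced by the adversary to a separate part of the offline cost. This separation is what gives sharp bounds.

For TCP acknowledgment, the optimal deterministic ratio is $2$~\cite{DGS} and the optimal randomized ratio is $e/(e-1)$~\cite{KKR,Seiden}. Chen et al.~\cite{CKU} studied an extension with monotone size-dependent service costs, and Bhore et al.~\cite{BPU} studied general delay costs.

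Matching with delays in a metric space was introduced by Emek et al.~\cite{EKW} and extended to groups of size exactly $k$ by Melnyk et al.~\cite{MWW}. As observed in~\cite{KN}, results for two-point metrics~\cite{ESW,He} give $\Rdet(2)=3$ and $\Rrand(2)\le2$. Ashlagi et al.~\cite{Ashlagi} proved a randomized lower bound of $\Omega(\log n/\log\log n)$ for $n$-point metrics. Ahmadian et al.~\cite{Ahmadian} recently gave a deterministic $O(\log m)$-competitive algorithm for $m$ requests, with an extension to $k$-way matching. The difficulty in those problems comes from the metric, whereas all requests in OMDSC are at one point.

We view OMDSC as a metrical task system on a uniform metric with a restricted family of tasks. That model, and its analysis by phases, are due to Borodin et al.~\cite{BLS}. Deryckere and Umboh~\cite{DU} and Gan et al.~\cite{GSU} used task systems for matching with size-based \emph{delays}, a different problem in which the delay rate depends on the number of pending requests. We also use two standard tools: describing a randomized algorithm by its distribution over states (see, e.g.,~\cite{BB}), and Yao's principle~\cite{Yao}.

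\section{Preliminaries}

We identify integers with their residues in $\mathbb{Z}_k$ when they denote states. All time intervals used for accounting are of the form $[t,t')$.

\subsection{Problem Settings}

We fix a function $f$ from the positive integers to $\{0,1\}$ with $f(k)=0$ and $f(n)=1$ whenever $k\nmid n$. These are exactly the functions in case~(ii) of~\cite{KN}. An instance is a finite sequence of requests with nonnegative arrival times. At any time, an algorithm may match a nonempty set $S$ of pending requests, paying $f(|S|)$ plus their waiting times. Every request must be matched eventually. An online algorithm learns of a request when it arrives and is not told when the instance ends.

An algorithm is \emph{$R$-competitive} if $\E[\ALG(\sigma)]\le R\cdot\OPT(\sigma)$ for every instance $\sigma$, where $\OPT(\sigma)$ is the optimal offline cost. The instance does not depend on the random choices of the algorithm. The quantities $\Rdet(k)$ and $\Rrand(k)$ are the infima of the achievable values of $R$.

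\subsection{Walks on Residues}

Let $s(t)$ be the number of requests that have arrived by time $t$. The \emph{backlog} of a \emph{state} $i\in\mathbb{Z}_k$ is
\[
  c_i(t)=(s(t)-i)\bmod k\in\{0,\dots,k-1\}.
\]
For every integer $d\ge0$, we have
\begin{equation}\label{eq:shift}
  c_{i-d}(t)\le c_i(t)+d,\quad\text{with equality if } c_i(t)+d<k.
\end{equation}

\begin{definition}
A \emph{walk} starts in state $0$ and changes its state finitely many times. If $a(t)$ is its state after all moves at time $t$, its cost is the number of moves plus the \emph{waiting cost} $\int_0^\infty c_{a(t)}(t)\,dt$.
\end{definition}

\begin{lemma}\label{lem:walk}
Every OMDSC algorithm can be converted into a walk of no greater cost, and conversely. Both conversions are online and deterministic.
\end{lemma}
\begin{proof}
Given an algorithm, let $a(t)$ be the number of matched requests modulo $k$. At least $c_{a(t)}(t)$ requests are pending at time $t$, and every change of $a$ requires a group of penalty $1$.

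Given a walk $a$, match $k$ requests for free whenever possible. This leaves $c_{a'}$ requests pending, where $a'$ is the number matched so far modulo $k$. Whenever $c_a<c_{a'}$, match $c_{a'}-c_a$ further requests, which makes $a'=a$. Then at most $c_a$ requests are pending at any time. Since $a'=a$ initially and after each paid match, there are no more paid matches than moves. If the walk has finite cost, its backlog is eventually $0$, so all requests are matched.
\end{proof}

From now on we work with walks. For a time interval $I$, define
\[
  W_i(I)=\int_I c_i(t)\,dt,\qquad
  \mu(I)=\min_i W_i(I),\qquad
  A(I)=\{i\in\mathbb{Z}_k\mid W_i(I)\le1\}.
\]
Let $\ALG(I)$ and $\OPT(I)$ be the costs incurred during $I$ by the online walk and by a fixed optimal walk. A walk either moves during $I$ or stays in one state, so
\begin{equation}\label{eq:opt}
  \OPT(I)\ge\min\{1,\mu(I)\}.
\end{equation}

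\begin{lemma}\label{lem:top}
Let $I$ have length $T\ge16/k$, and suppose $\mu(I)\le1$. There is a state $q\in A(I)$, called the \emph{top} of $I$, such that every state in $A(I)$ equals $q-d$ for an integer $d$ with $0\le d\le2/T\le k/8$.
\end{lemma}
\begin{proof}
If $i,j\in A(I)$ have cyclic distance $d$, then $d\le|c_i-c_j|\le c_i+c_j$ at all times. Integrating gives $d\le2/T\le k/8$. Represent the states of $A(I)$ by integers within $k/8$ of a fixed one. Two representatives differ by at most $k/4$, so their difference is their cyclic distance. Take the largest representative as $q$.
\end{proof}

\subsection{Phases and Rounds}\label{sec:phases}

Both of our algorithms have the following structure. The walk stays in state $0$ until $W_0([0,t))$ reaches $1$. It then runs consecutive \emph{phases}, each divided into \emph{rounds} $I_0,I_1,\dots$.
\begin{itemize}
\item Round $I_0$ lasts $32/k$ time units and contains no move.
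\item A round $I_h$ with $h\ge1$ is \emph{regular} if $I_{h-1}$ has length at most $2$. The two algorithms differ only in their regular rounds.
\item Otherwise $I_h$ is \emph{terminal}. The walk moves to the top of $I_{h-1}$ and stays there for the rest of the phase.
\end{itemize}
The phase ends as soon as $\mu(I_{h-1}\cup I)=1$, where $I$ is the elapsed part of the current round $I_h$ and $I_{-1}=\emptyset$. This rule takes precedence over all others. By continuity,
\begin{equation}\label{eq:two}
  \mu(I_{h-1}\cup I_h)\le1\quad\text{for every round } I_h.
\end{equation}
Round $I_0$ costs at most $32$. In a terminal round, $A(I_{h-1})$ is a single state by Lemma~\ref{lem:top}, so the round costs at most $2$ by~\eqref{eq:two}.

In both algorithms, the endpoints of the rounds depend only on the instance. The lengths of completed rounds grow geometrically, so each phase has finitely many rounds.

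\begin{lemma}\label{lem:phase}
Suppose that every phase, with rounds $I_0,\dots,I_N$, has expected cost at most
\[
  R\cdot\bigl(1+\OPT(I_0\cup\dots\cup I_{N-2})\bigr).
\]
Then the algorithm is $(R+1)$-competitive.
\end{lemma}
\begin{proof}
If no phase starts, the walk never moves and pays at most $1$, which is optimal. Otherwise, by~\eqref{eq:opt}, the optimal walk pays at least $1$ before the first phase, and at least $1$ in the last two rounds of each phase that ends. Hence the number $p$ of phases that end is finite, and there are $p+1$ phases. Let $Z$ be the sum of $\OPT(I_0\cup\dots\cup I_{N-2})$ over them. Then $\OPT\ge1+p+Z$ and $\E[\ALG]\le1+R(p+1+Z)$.
\end{proof}

\section{Deterministic Algorithms}

In this section, let $w=\beta/L$. The definition of $\beta$ is equivalent to
\begin{equation}\label{eq:w}
  w\ln(w\beta)=1+w.
\end{equation}
Since $\beta\to\infty$ and $w\ln\beta\to1$, we may assume that $w\le1$, $w\ln\beta\le2$, and $\ln\beta\ge36$.

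\subsection{Upper Bound}

\begin{theorem}\label{thm:du}
There is a deterministic online algorithm with competitive ratio $\beta+O(1)$.
\end{theorem}

We first explain the idea. After a round of length about $\tau$, the algorithm moves to distance about $1/(\beta\tau)$ below the top. To force it out of this state, the adversary must pay about $1/\beta$, which covers the extra move. Otherwise the algorithm stays for time $w\beta\tau$ at an extra waiting cost of $w$. Thus a cost of $1+w$ multiplies the time scale by $w\beta$. Going from scale $1/k$ to scale $1$ costs $(1+w)L/\ln(w\beta)=\beta$.

Forced moves are not covered in this way near a move of the optimal walk or near the end of a phase. We limit their number by increasing the step sizes through repeated squaring, starting from a larger step when little of the phase remains.

\begin{definition}
For a round $I$ other than $I_0$, let $I^-$ be the preceding round, $T$ its length, and $q$ its top. Put
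\[
  \tau=T-8/k,\qquad \Phi=w\ln(2/\tau).
\]
If $I$ is regular, put $J=2+\lfloor\min\{\Phi/4,\log_2\beta\}\rfloor$ and, for $0\le j\le J$,
\[
  x_j=2^{j-J},\qquad \delta_j=\beta^{x_j-1},\qquad
  y_j=\delta_0+\dots+\delta_j,\qquad D_j=T+w\tau/\delta_j.
\]
We also put $y_{-1}=0$.
\end{definition}

A regular round starts with step $0$. In \emph{step $j$}, the walk moves to $a_j=q-\lfloor y_j/\tau\rfloor$ and waits for the first of the following events, giving priority to (a).
\begin{description}
\item[(a)] The time elapsed since the start of the round is at least $D_j$. The round ends.
\item[(b)] We have $j<J$, and the total time in this step during which $c_{a_j}\ge k/2$ reaches $16\delta_j/k$. Step $j+1$ starts.
\end{description}
A step may have length zero. We count one move for every step regardless.

The numbers $\delta_j$ increase with $j$, with $1/\beta\le\delta_j\le\beta^{-1/2}$ for $j<J$ and $\delta_J=1$. Hence $1\le y_J\le2$, and $D_j$ decreases with $j$. If a round ends by event (a) in step $r$, the next value $\tau'$ of $\tau$ satisfies
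\begin{equation}\label{eq:growth}
  \tau'\ge\tau(1+w/\delta_r)\ge\tau(1+w).
\end{equation}
Consequently $\tau\ge24/k$ and $T\le2\tau$ always hold. Moreover, $\Phi$ decreases during a phase and lies in $(0,\beta]$ in every regular round.

We write $W_i=\Wlo_i+\Whi_i$, where $\Wlo_i$ is accumulated while $c_i<k/4$ and $\Whi_i$ while $c_i\ge k/4$. The first lemma compares a round with a fixed state.

\begin{lemma}\label{lem:round}
Let $I$ be a regular round whose last step is $r$. Let $i\in A(I^-)$ and $X=\Wlo_i(I^-)+\frac12\Whi_i(I)$. There is an integer $\nu$ with $0\le\nu\le r$ such that
\begin{align}
  \ALG(I)&\le r+1+(\nu+1)w+16y_r+W_i(I),\label{eq:cost}\\
  X&\ge y_{r-1}+\nu/\beta.\label{eq:charge}
\end{align}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:top}, $i=q-d$ with $0\le d\le k/8$. Since $i,q\in A(I^-)$, each of $c_i$ and $c_q$ is at least $k/4$ for at most $4/k$ time units of $I^-$. For at least $\tau$ time units both are below $k/4$, and then $c_i=c_q+d\ge d$ by~\eqref{eq:shift}. Thus
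\[
  d\tau\le\Wlo_i(I^-)\le1\le y_J.
\]
Let $\ell\in\{0,\dots,J\}$ be the least index with $y_\ell\ge d\tau$, so that $y_{\ell-1}\le d\tau$. Let $\nu$ be the number of indices $j$ with $\ell\le j<r$.

In a step $j<\ell$, we have $a_j=i+d'$ with $0<d'\le k/8$. While $c_{a_j}<k/2$, \eqref{eq:shift} gives $c_{a_j}\le c_i$. By rule (b), the rest of the step lasts at most $16\delta_j/k$. So the waiting cost of the step exceeds that of state $i$ by at most $16\delta_j$.

In a step $j\ge\ell$, we have $a_j=i-d'$ with $0\le d'\le(y_j-y_{\ell-1})/\tau$. Therefore
\begin{equation}\label{eq:below}
  c_{a_j}\le c_i+(\delta_\ell+\dots+\delta_j)/\tau\le c_i+k/4.
\end{equation}
The term $\delta_j/\tau$ appears in this bound from the start of step $j$ to the end of the round. That period lasts at most $D_j$, because the deadlines of later steps are smaller. The term thus contributes at most $D_j\delta_j/\tau\le2\delta_j+w$. Adding these contributions, those of the steps $j<\ell$, and the $r+1$ moves proves~\eqref{eq:cost}.

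A step $j$ with $\ell\le j<r$ ends by event (b). By~\eqref{eq:below}, it contains $16\delta_j/k$ time units with $c_i\ge k/4$, so it contributes at least $4\delta_j$ to $\Whi_i(I)$. Hence
\[
  X\ge y_{\ell-1}+2\sum_{\ell\le j<r}\delta_j\ge y_{r-1}+\nu/\beta.\qedhere
\]
\end{proof}

We derive two bounds from this lemma. The first does not depend on the optimal walk.

\begin{lemma}\label{lem:crude}
Every regular round costs at most $\min\{\Phi/2+39,\ \beta/2\}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:two}, some state $i$ has $W_i(I^-\cup I)\le1$. For this state, \eqref{eq:cost} gives $\ALG(I)\le2(J+1)+32+1=2J+35$. Now use $J\le2+\Phi/4$ and $J\le2+\log_2\beta$.
\end{proof}

\begin{lemma}\label{lem:fine}
Let $I$ be a regular round that is not the last of its phase, let $r$ be its last step, and let $\Phi'$ be the value of $\Phi$ in the next round. Put $\eta(I)=18x_0+16/\beta$ if $r=0$, and $\eta(I)=0$ otherwise. For $i$ and $X$ as in Lemma~\ref{lem:round},
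\[
  \ALG(I)\le\Phi-\Phi'+(\beta+32)X+W_i(I)+\eta(I).
\]
Moreover, the sum of $\eta(I)$ over all such rounds of a phase is $O(1)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:growth} and~\eqref{eq:w},
\begin{equation}\label{eq:progress}
  \Phi-\Phi'\ge w\ln(w/\delta_r)=1+w-x_rw\ln\beta\ge1+w-2x_r.
\end{equation}
Let $G=\sum_{j<r}(\beta\delta_j-1)$, a sum of nonnegative terms. By~\eqref{eq:charge}, we have $r+\nu w\le\beta X-G$ and $y_r\le X+\delta_r$. Convexity of $x\mapsto\beta^{x-1}$ on $[0,1]$ gives $\delta_r\le1/\beta+x_r$. Substituting these bounds and~\eqref{eq:progress} into~\eqref{eq:cost}, we obtain
\[
  \ALG(I)\le\Phi-\Phi'+(\beta+16)X+W_i(I)+18x_r+16/\beta-G.
\]
This proves the inequality for $r=0$. For $r\ge1$, it follows because $X\ge\delta_0\ge1/\beta$ and
\[
  G\ge\beta^{x_{r-1}}-1\ge\tfrac12x_r\ln\beta\ge18x_r.
\]

Since $x_0\le1/4$, each round with $r=0$ decreases $\Phi$ by at least $1/2$. The values of $\Phi$ in these rounds therefore lie in $(0,\beta]$ and are at least $1/2$ apart. As $x_0\le2^{-\Phi/4}+1/\beta$, the sum of $\eta(I)$ is at most $18\sum_{n\ge0}2^{-n/8}+34(2\beta+1)/\beta=O(1)$.
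\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:du}]
Consider a phase with rounds $I_0,\dots,I_N$. If $N\le1$, it costs at most $32+\beta/2$. Suppose $N\ge2$, and let $\Phi_h$ be the value of $\Phi$ in $I_h$. Write $\OPT(I_h)=P_h+Q_h$, where $P_h$ is the waiting cost incurred with backlog below $k/4$. Thus $Q_h$ consists of the remaining waiting cost and the moves. We claim that, for $1\le h\le N-2$,
\[
  \ALG(I_h)\le\Phi_h-\Phi_{h+1}+\eta(I_h)+\OPT(I_h)
  +(\beta+32)\Bigl(P_{h-1}+\frac{Q_{h-1}+Q_h}{2}\Bigr).
\]
If the optimal walk stays in one state of $A(I_{h-1})$ throughout $I_{h-1}\cup I_h$, this follows from Lemma~\ref{lem:fine}. Otherwise it moves in $I_{h-1}\cup I_h$ or pays more than $1$ in $I_{h-1}$. The last parenthesis is then at least $1/2$, and the claim follows from Lemma~\ref{lem:crude}.

Summing the claim, rounds $I_0,\dots,I_{N-2}$ cost at most
\[
  \Phi_1-\Phi_{N-1}+O(1)+(\beta+33)\,\OPT(I_0\cup\dots\cup I_{N-2}).
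\]
Round $I_{N-1}$ is regular, and round $I_N$ either is regular with $\Phi_N\le\Phi_{N-1}$ or costs at most $2$. By Lemma~\ref{lem:crude}, these two rounds together cost at most $\Phi_{N-1}+78$. Since $\Phi_1\le\beta$, Lemma~\ref{lem:phase} applies with $R=\beta+O(1)$.
\end{proof}

\subsection{Lower Bound}

\begin{theorem}\label{thm:dl}
Every deterministic online algorithm has competitive ratio at least $\beta-5$.
\end{theorem}

A \emph{drop of size $d$}, where $0\le d<k$, is the simultaneous arrival of $(k-d)\bmod k$ requests. It decreases every backlog by $d$ modulo $k$.

\begin{lemma}\label{lem:drops}
If an instance consists of drops of sizes $d_n$ at times $t_n$, then $\OPT\le1+\sum_n d_nt_n$.
\end{lemma}
\begin{proof}
Move at time $0$ to the state $-\sum_nd_n$ and stay there. The backlog at time $t$ is at most $\sum_{n:\,t_n>t}d_n$, and the integral of this bound is $\sum_nd_nt_n$.
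\end{proof}

Fix a deterministic online walk. Let $b(t)$ be its backlog, and put $u(t)=t\,(b(t)+1)$. Let $\delta=1/\beta$, choose an integer $N$ with $\varepsilon=L/N\le\delta$, and set $t_n=e^{n\varepsilon}/k$ for $0\le n\le N$. Let $u_n=u(t_n^-)$ be the left limit of $u$ at $t_n$, which is determined by the earlier arrivals.

The instance is built as follows. For $n=0,\dots,N-1$, if $u_n<\delta$, make a drop of size $b(t_n^-)+1$ at time $t_n$. This size is less than $\delta k$, and the drop changes the backlog of the walk to $k-1$. If $K$ is the number of drops, Lemma~\ref{lem:drops} gives $\OPT\le1+K/\beta$.

\begin{lemma}\label{lem:dl}
On this instance, $(1+2/\beta)\,\ALG\ge\beta+K-3$.
\end{lemma}
\begin{proof}
Define $V(u)=0$ for $u\le\delta$, and
\[
  V(u)=\int_\delta^u\max\{0,\,w/y-1\}\,dy\quad\text{for }u>\delta.
\]
This function is nondecreasing. By~\eqref{eq:w}, it equals $w\ln(w/\delta)-w+\delta=1+\delta$ for $u\ge w$. Also, $u+uV'(u)\ge w$ for $u>\delta$.

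Let $u_n^+$ be the value of $u$ after the possible drop at $t_n$ and before any move at that time. If there is a drop, then $u_n^+=kt_n\ge1$, and so $V(u_n^+)-V(u_n)=1+\delta$. Otherwise $u_n^+=u_n$. In both cases $u_n^+\ge\delta$.

Let $C_n=\ALG([t_n,t_{n+1}))+t_{n+1}-t_n$. We claim that
\[
  (1+2\delta)C_n+V(u_{n+1})-V(u_n^+)\ge w\varepsilon.
\]
If the walk moves in $[t_n,t_{n+1})$, this holds because $C_n\ge1$, $0\le V\le1+\delta$, and $w\varepsilon\le\delta$. Otherwise $b$ is constant on this interval, and
\[
  C_n+V(u_{n+1})-V(u_n^+)=\int_{t_n}^{t_{n+1}}\bigl(u+uV'(u)\bigr)\frac{dt}{t}\ge w\varepsilon.
\]
Summing the claim over $n$ and using $wL=\beta$, we get
\[
  (1+2\delta)(\ALG+1)+(1+\delta)\ge\beta+(1+\delta)K.
\]
The lemma follows since $3\delta\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dl}]
We have $\beta+K-3\ge(\beta-3)(1+K/\beta)$ and $\OPT\le1+K/\beta$. By Lemma~\ref{lem:dl}, the competitive ratio is at least $(\beta-3)/(1+2/\beta)\ge\beta-5$.
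\end{proof}

\section{Randomized Algorithms}

Both bounds in this section are expressed in terms of $\alpha$ through the following estimate.

\begin{lemma}\label{lem:invert}
Let $c$ be a constant. Suppose that $\rho=\rho(k)\to\infty$ and $L/\rho=\ln\rho+(c+o(1))/\ln\rho$. Then $\rho=\alpha-(c+o(1))\,\alpha/\ln^2\alpha$.
\end{lemma}
\begin{proof}
We have $\alpha\ln\alpha-\rho\ln\rho=(c+o(1))\rho/\ln\rho$, so $\rho/\alpha\to1$. By the mean value theorem, the left-hand side equals $(1+o(1))(\alpha-\rho)\ln\alpha$.
\end{proof}

\subsection{Upper Bound}

\begin{theorem}\label{thm:ru}
There is a randomized online algorithm with competitive ratio at most $\alpha-(1-o(1))\,\alpha/\ln^2\alpha$.
\end{theorem}

Let $\rho>1$ be the solution of $\rho\ln(\rho(1+\rho/L))=L$, and put
\[
  g=\rho/L,\qquad v=g/(1+g),\qquad \varepsilon=\rho^{-1/3}.
\]
Then $1/g=\ln\rho+\ln(1+g)$, so $g=(1+o(1))/\ln\rho$. Lemma~\ref{lem:invert} gives
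\begin{equation}\label{eq:rho}
  \rho=\alpha-(1+o(1))\,\alpha/\ln^2\alpha.
\end{equation}

The algorithm stays at a random distance below a reference state. At time scale $\theta$, this distance has density
\[
  \psi_\theta(d)=\min\{\rho\theta,\ v/d\}\quad\text{for }0<d\le g/\theta,
\]
and $\psi_\theta(d)=0$ elsewhere.

\begin{lemma}\label{lem:density}
The function $\psi_\theta$ is a probability density with mean at most $vg/\theta$. Its total variation distance from $\psi_{e^\varepsilon\theta}$ is at most $v\varepsilon$. Its total variation distance from its translate by $\Delta>0$ is at most $\rho\theta\Delta$.
\end{lemma}
\begin{proof}
The total mass is $v+v\ln(g\rho/v)=v(1+1/g)=1$. The bound on the mean follows from $d\,\psi_\theta(d)\le v$. The density $\psi_\theta$ exceeds $\psi_{e^\varepsilon\theta}$ only on $(e^{-\varepsilon}g/\theta,\,g/\theta]$, where its mass is at most $v\varepsilon$. Since it is nonincreasing on $(0,\infty)$, it exceeds $\psi_\theta(\,\cdot-\Delta)$ only on $(0,\Delta]$, where its mass is at most $\rho\theta\Delta$.
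\end{proof}

We use the structure of Section~\ref{sec:phases} and measure time from the start of the current phase. A regular round starting at time $T$ lasts until time $e^{1/\varepsilon}T$, unless the phase ends first. Note that $T\ge32/k$ and that the preceding round starts at a time $T^-\le T/2$. Put
\[
  t_0=T/\varepsilon,\qquad S(t)=\{i\in\mathbb{Z}_k\mid W_i([T,t))<\varepsilon\}.
\]
The round runs in \emph{safe mode} until $t_0$, then in \emph{random mode} as long as $S(t)\ne\emptyset$, and then in safe mode again.

\begin{description}
\item[Safe mode.] At the current time $t$, move to $q-\lfloor4/t\rfloor$, where $q$ is the top of $[T^-,t)$. Stay there until time $2t$, and repeat. This is interrupted when the mode or the round ends.

\item[Random mode.] By Lemma~\ref{lem:top}, represent $S(t_0)$ by integers that differ by at most $k/8$, and keep these representatives. Let $q(t)=\max S(t)$, which is nonincreasing. Let $\theta(t)$ be the largest number $t_0e^{n\varepsilon}\le t$ with integer $n\ge0$. Maintain a random real $z(t)$ such that $q(t)-z(t)$ has density $\psi_{\theta(t)}$, and occupy the state $\lceil z(t)\rceil$. The point $z$ is updated only when $q$ or $\theta$ changes, with simultaneous changes handled one at a time. Each update uses a maximal coupling, so $z$ changes with probability equal to the total variation distance between its old and new distributions.
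\end{description}
The functions $q$ and $\theta$, and the times at which the mode changes, depend only on the instance.

For a regular round $I$, put $\bar\mu(I)=\min\{\varepsilon,\mu(I)\}$. The next lemma shows that the offline waiting cost pays for the decreases of $q$.

\begin{lemma}\label{lem:reference}
Let $Y$ be the sum of $t\,(q(t^-)-q(t))$ over the times $t$ at which $q$ decreases during the random mode of a round $I$. Then $(1-2\varepsilon)Y\le\bar\mu(I)$.
\end{lemma}
\begin{proof}
We may assume that the random mode occupies a nonempty interval $[t_0,t_1)$. The sets $S(t)$ for $t$ in this interval are finite, nested, and nonempty, so their intersection is nonempty. States in the intersection have $W_i([T,t_1))\le\varepsilon$, and all other states have $W_i([T,t_1))\ge\varepsilon$. Hence some $i$ in the intersection satisfies
\[
  W_i([T,t_1))=\mu([T,t_1))\le\bar\mu(I).
\]
For each integer $j$ with $q(t_1^-)<j\le q(t_0)$, let $s_j$ be the time at which $q$ falls below $j$. Then $Y=\sum_js_j$, and every such $j$ is greater than $i$.

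Fix $j$ and let $q'=q(s_j^-)\ge j$. Since $W_{q'}([T,s_j))\le\varepsilon\le1$, we have $c_{q'}<k/2$ for all but at most $2/k$ time units of $[T,s_j)$. At those times, \eqref{eq:shift} gives $c_i=c_{q'}+q'-i\ge j-i$. Thus $c_i\ge j-i$ for at least
\[
  s_j-T-2/k\ge s_j-2T\ge(1-2\varepsilon)s_j
\]
time units of $[T,t_1)$. Now $W_i([T,t_1))$ is the sum, over positive integers $n$, of the time during which $c_i\ge n$. The integers $j-i$ are distinct and positive, so $W_i([T,t_1))\ge(1-2\varepsilon)Y$.
\end{proof}

\begin{lemma}\label{lem:rround}
Every regular round $I$ satisfies
\[
  \E[\ALG(I)]\le g/\varepsilon+O(\ln\rho)+\bigl(\rho+O(\rho^{2/3})\bigr)\bar\mu(I).
\]
\end{lemma}
\begin{proof}
Consider an iteration of safe mode that starts at time $t$. The interval $[T^-,t)$ has length at least $t/2\ge16/k$. By~\eqref{eq:two}, some state $i$ has waiting cost at most $1$ over the preceding round and $I$ together. By Lemma~\ref{lem:top}, $i=q-d$ with $0\le d\le\lfloor4/t\rfloor$. The backlog of the walk is therefore at most $c_i+4/t$, and the iteration costs at most $1+1+4=6$.

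It follows that the first safe mode costs $O(\ln(1/\varepsilon))=O(\ln\rho)$ and the second costs $O(1/\varepsilon)$. The second occurs only if $\bar\mu(I)=\varepsilon$, so its cost is $O(\rho^{2/3})\,\bar\mu(I)$.

In random mode, $\theta$ changes at most $1/\varepsilon^2$ times. By Lemma~\ref{lem:density} and $\theta(t)\le t$, the expected number of changes of $z$ is at most $v/\varepsilon+\rho Y$.

Consider a maximal interval on which $z$ is constant, and let $q'$ be the last value of $q$ on it. Throughout this interval, $\lceil z\rceil\le q'\le q(t)$, so~\eqref{eq:shift} gives
\[
  c_{\lceil z\rceil}(t)\le c_{q'}(t)+q(t)-z.
\]
The integral of $c_{q'}$ over the interval is at most $\varepsilon$, by the definition of $S$. Including the move, the interval costs at most $1+\varepsilon+\int(q(t)-z)\,dt$.

Finally, $\E[q(t)-z(t)]\le vg/\theta(t)\le e^\varepsilon vg/t$, and the integral of $1/t$ over the round is at most $1/\varepsilon$. Since $v(1+g)=g$, the expected cost of random mode is at most
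\[
  (1+\varepsilon)\Bigl(1+\frac v\varepsilon+\rho Y\Bigr)+\frac{e^\varepsilon vg}{\varepsilon}
  \le e^\varepsilon\Bigl(1+\frac g\varepsilon+\rho Y\Bigr).
\]
By Lemma~\ref{lem:reference}, this is at most $g/\varepsilon+O(1)+(\rho+O(\rho^{2/3}))\bar\mu(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ru}]
Consider a phase with rounds $I_0,\dots,I_N$. For $h\ge1$, round $I_h$ starts at time $(32/k)e^{(h-1)/\varepsilon}$. A regular round starts at time at most $4$, so there are at most $1+\varepsilon L$ regular rounds.

We sum Lemma~\ref{lem:rround} over these rounds. For $h\le N-2$ we use $\bar\mu(I_h)\le\OPT(I_h)$, which follows from~\eqref{eq:opt}. For the last two rounds we use $\bar\mu(I_h)\le\varepsilon$. The expected cost of the phase is then at most
\[
  34+(1+\varepsilon L)\Bigl(\frac g\varepsilon+O(\ln\rho)\Bigr)
  +\bigl(\rho+O(\rho^{2/3})\bigr)\bigl(2\varepsilon+\OPT(I_0\cup\dots\cup I_{N-2})\bigr).
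\]
Since $gL=\rho$ and $L=O(\rho\ln\rho)$, Lemma~\ref{lem:phase} applies with $R=\rho+O(\rho^{2/3}\ln^2\rho)$. The theorem follows from~\eqref{eq:rho}.
\end{proof}

\subsection{Lower Bound}

\begin{theorem}\label{thm:rl}
Against an oblivious adversary, every randomized online algorithm has competitive ratio at least $\alpha-(1+\pi^2/12+o(1))\,\alpha/\ln^2\alpha$.
\end{theorem}

The adversary can no longer observe the backlog, so it makes drops at random times. Let $\xi=1/L$, and let $\gamma\in[1/(2\ln L),\,2/\ln L]$ be a parameter chosen below. Draw a Poisson process on $[1/k,1]$ with intensity $\gamma\,dt/t$. At each of its points $t$, make a drop of size $\lfloor\xi/t\rfloor$. This instance is almost surely finite, and Lemma~\ref{lem:drops} gives
\begin{equation}\label{eq:eopt}
  \E[\OPT]\le1+\xi\gamma L=1+\gamma.
\end{equation}

A drop may also help the algorithm by reducing its backlog. We add a term to the potential to account for this. Let $V(u)=0$ for $u\le\xi$, and for $u>\xi$ let
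\[
  \lambda(u)=\ln\frac{u}{\max\{\xi,\,u-\xi\}},\qquad
  V(u)=\int_\xi^u\max\Bigl\{0,\ \frac{\gamma+\gamma^2(1+\gamma)\lambda(y)}{y}-1\Bigr\}\,dy.
\]
We have $0\le\lambda\le\ln2$, so $(1+\gamma)\lambda\le1$ for large $k$. Hence $0\le V'(u)\le\gamma(1+\gamma)/u$ for $u>\xi$, and $V$ is constant on $[2\gamma,\infty)$. We set $V'(\xi)=0$.

\begin{lemma}\label{lem:gamma}
The parameter $\gamma$ can be chosen so that $V(2\gamma)=1$. For this choice,
\[
  \frac{\gamma L}{1+\gamma}=\alpha-\Bigl(1+\frac{\pi^2}{12}+o(1)\Bigr)\frac{\alpha}{\ln^2\alpha}.
\]
\end{lemma}
\begin{proof}
Substituting $y=\xi r$ and using Euler's identity $\sum_{n\ge1}2^{-n}n^{-2}=\pi^2/12-(\ln2)^2/2$, we get
\[
  \int_\xi^\infty\frac{\lambda(y)}y\,dy
  =\int_1^2\frac{\ln r}{r}\,dr-\int_2^\infty\frac{\ln(1-1/r)}{r}\,dr
  =\frac{(\ln2)^2}2+\sum_{n\ge1}\frac1{2^nn^2}=\frac{\pi^2}{12}.
\]
For $y\le\gamma$, the maximum in the definition of $V$ is attained by its second argument. For $y>\gamma$, it is at most $\gamma^2(1+\gamma)\lambda(y)/y$. Since $\gamma/\xi\to\infty$ and $\xi=o(\gamma^2)$, we obtain
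\[
  V(2\gamma)=\gamma\ln(\gamma L)-\gamma+\bigl(\pi^2/12+o(1)\bigr)\gamma^2,
\]
uniformly over the allowed range of $\gamma$. The value $V(2\gamma)$ is continuous in $\gamma$, and it tends to $1/2$ and $2$ at the two ends of the range. So it equals $1$ for some $\gamma$.

For this $\gamma$, put $\rho'=\gamma L/(1+\gamma)$. Then
\[
  \frac L{\rho'}=\frac1\gamma+1=\ln(\gamma L)+\Bigl(\frac{\pi^2}{12}+o(1)\Bigr)\gamma
  =\ln\rho'+\Bigl(1+\frac{\pi^2}{12}+o(1)\Bigr)\gamma.
\]
In particular $\gamma=(1+o(1))/\ln\rho'$, and Lemma~\ref{lem:invert} applies.
\end{proof}

\begin{lemma}\label{lem:rl}
For this choice of $\gamma$, every deterministic online walk has expected cost at least $\gamma L-2$.
\end{lemma}
\begin{proof}
As before, let $b(t)$ be the backlog and $u(t)=t(b(t)+1)$. When a drop and a move occur at the same time, we process the drop first. Let $F(t,b)$ be the change of $V(u)$ caused by a drop at time $t$ when the backlog is $b$. We claim that, for all $t\in[1/k,1]$ and all $b$,
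\begin{equation}\label{eq:drift}
  u+uV'(u)+\gamma F(t,b)\ge\gamma,\qquad\text{where }u=t(b+1).
\end{equation}

If $u\le\xi$, then $b+1\le\lfloor\xi/t\rfloor$. The new backlog is $b-\lfloor\xi/t\rfloor+k$, so the new value of $u$ is at least $tk-\xi\ge1-\xi\ge2\gamma$. Hence $F=1$, and~\eqref{eq:drift} holds.

If $u>\xi$, then $b\ge\lfloor\xi/t\rfloor$, and the drop decreases $u$ by at most $\xi$. The bound on $V'$ gives
\[
  F\ge V(u-\xi)-V(u)\ge-\gamma(1+\gamma)\lambda(u).
\]
Since $u+uV'(u)\ge\gamma+\gamma^2(1+\gamma)\lambda(u)$, \eqref{eq:drift} holds again.

Between drops and moves, $V(u(t))$ has derivative $uV'(u)/t$ almost everywhere. A move costs $1$ and decreases $V(u)$ by at most $1$. The waiting cost on $[1/k,1]$ is at least $\int_{1/k}^1u\,dt/t-1$, and the net change of $V(u)$ on this interval is at most $1$. Therefore, for every outcome,
\[
  \ALG+2\ge\int_{1/k}^1\bigl(u+uV'(u)\bigr)\frac{dt}t+\sum_{t:\ \text{drop}}F(t,b(t^-)).
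\]
The function $F$ is bounded, and $b(t^-)$ depends only on the drops before $t$. By the compensation formula for a Poisson process, the expectation of the sum is $\E\int_{1/k}^1\gamma F(t,b(t^-))\,dt/t$. Taking expectations and applying~\eqref{eq:drift} gives $\E[\ALG]+2\ge\gamma L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rl}]
Consider an $R$-competitive randomized algorithm, and draw the instance independently of its random choices. Conditioning on those choices and applying Lemmas~\ref{lem:walk} and~\ref{lem:rl}, we get $\gamma L-2\le\E[\ALG]\le R\cdot\E[\OPT]$. By~\eqref{eq:eopt}, $R\ge\gamma L/(1+\gamma)-2$. Lemma~\ref{lem:gamma} completes the proof.
\end{proof}

\end{document}
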